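\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\supp}{\operatorname{supp}}

\title{Circuit Walks on Polyhedra and a Near-Linear Hirsch Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies how many augmentation steps separate two vertices of a
polyhedron. The steps are circuit steps: each follows a potential edge direction
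until a constraint stops it. First, we prove that if $A$ has rank $m$ and circuit
imbalance $\kappa$, then $\{x \mid Ax=b,\ x\geq 0\}$ has circuit diameter at most
$4m\ln(m\kappa)+5m$. The bound also holds for walks that must improve an objective
function at every step. The previous bound in these parameters was
$O(m^2\log(m+\kappa))$, and the Hirsch bound is $m$. In particular, the Hirsch
bound holds for monotone circuit walks, up to one logarithmic factor, on every
polyhedron with a totally unimodular matrix and, more generally, with an integer
matrix whose subdeterminants are polynomial in $m$.

Second, we treat $n$ variables with lower and upper bounds. The circuit diameter is
then at most $n+O(m\log(2m\kappa))$. For a box cut by $m$ arbitrary hyperplanes it
is at most $n+O(m^4\log(m+1))$.

Section~\ref{sec:intro} introduces circuits and circuit walks.
Section~\ref{sec:today} reviews what is known about their length.
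Section~\ref{sec:new} proves the new bounds and applies them to transportation
and network flow polytopes.
\end{abstract}

\maketitle

\section{Polyhedra, circuits, and optimization}\label{sec:intro}

The simplex method, the stepping-stone method for the transportation problem, and
cycle canceling for network flows all work in the same way. They choose an
improving direction of minimal support and follow it as far as feasibility allows.
Circuit walks describe the geometry common to these methods.

Let $A$ be a real matrix with $n$ columns and rank $m\geq 1$. We consider polyhedra
of the form
\begin{equation}\label{eq:P}
P=\{x\in\R^n \mid Ax=b,\ \ell\leq x\leq u\},
\end{equation}
where $\ell_i\in\R\cup\{-\infty\}$ and $u_i\in\R\cup\{+\infty\}$. The polyhedron is
in \emph{standard form} if $\ell_i=0$ and $u_i=+\infty$ for every $i$. A point
$y\in P$ is a vertex exactly when the columns of $A$ indexed by
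$\{i \mid \ell_i<y_i<u_i\}$ are linearly independent.

\subsection{Circuit walks}

A \emph{circuit} of $A$ is a non-zero vector of $\ker(A)$ whose support is minimal
under inclusion. A circuit has at most $m+1$ non-zero entries. Every edge of $P$ is
parallel to a circuit.

\begin{definition}
A \emph{circuit walk} of length $T$ is a sequence $x^0,\ldots,x^T$ of points of $P$
such that each difference $x^{t+1}-x^t$ is a circuit and each step is
\emph{maximal}, that is,
\[
x^t+\alpha(x^{t+1}-x^t)\notin P \quad\text{for all } \alpha>1.
\]
The \emph{circuit diameter} of $P$ is the least $T$ such that there is a circuit
walk of length at most $T$ from every vertex to every other vertex.

We call a walk ending at a vertex $y$ \emph{monotone} if every linear function
whose unique minimizer on $P$ is $y$ strictly decreases at every step.
\end{definition}

A path in the graph of $P$ is a circuit walk. A general circuit walk may cross the
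interior, but it cannot choose where to stop. This is the source of the difficulty.

\begin{example}\label{ex:overshoot}
Consider the $2\times 3$ tables of non-negative numbers with row sums $(3,3)$ and
column sums $(2,2,2)$. A table is determined by its first row, which lies in
$[0,2]^3$ and sums to $3$. In these coordinates the circuits are the non-zero
multiples of the vectors $e_i-e_j$. Take the vertices $x=(2,0,1)$ and $y=(1,2,0)$.
Then
\[
y-x=(-1,1,0)+(0,1,-1).
\]
The maximal step from $x$ along the first summand does not end at $(1,1,1)$. It
continues to $(0,2,1)$, so the first coordinate passes its target value and must
later be raised again.
\end{example}

\subsection{Conformal decompositions and circuit imbalance}

A vector $g$ \emph{conforms} to $z$ if $g_iz_i>0$ whenever $g_i\neq0$. The
following fact is classical (see~\cite{Rockafellar}).

\begin{lemma}\label{lem:conformal}
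Every non-zero $z\in\ker(A)$ is the sum of a finite family of circuits that conform
to $z$.
\end{lemma}

\begin{proof}
Among the non-zero kernel vectors conforming to $z$, take one, $g$, of minimal
support. Suppose that some non-zero $h\in\ker(A)$ has
$\supp(h)\subsetneq\supp(g)$. After a change of sign, $h_ig_i>0$ for some $i$. Let
$\theta=\min\{g_i/h_i \mid h_ig_i>0\}$. Then $g-\theta h$ is non-zero, conforms to
$z$, and has smaller support than $g$, which is impossible. So $g$ is a circuit.
Subtract from $z$ the largest multiple of $g$ for which the remainder still
conforms to $z$. The support of $z$ shrinks, and we conclude by induction.
\end{proof}

Such a family $\G$ is a \emph{conformal decomposition} of $z$. There is no
cancellation in the sum, so
\begin{equation}\label{eq:nocancel}
\sum_{g\in\G}|g_i|=|z_i| \qquad\text{for every } i.
\end{equation}

\begin{definition}
The \emph{circuit imbalance} $\kappa=\kappa(A)\geq1$ is the largest ratio
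$|g_i|/|g_j|$, where $g$ is a circuit and $i,j\in\supp(g)$. We put $\kappa=1$ if
there are no circuits.
\end{definition}

The survey~\cite{ENV} discusses this parameter in detail. We need only the
following estimates. Recall that a matrix is \emph{totally unimodular} if all of
its subdeterminants are $0$ or $\pm1$.

\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item If $A$ is an integer matrix whose subdeterminants have absolute value at most
$\Delta$, then $\kappa\leq\Delta$.
\item If $A$ consists of a totally unimodular matrix and $r$ further $0$-$1$ rows,
each with at most $a\geq1$ ones, then $\kappa\leq a^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a circuit with support $C$, where $|C|\geq2$. The columns in $C$ have
rank $|C|-1$, so they have $|C|-1$ independent rows. By Cramer's rule, the non-zero
entries of $g$ are proportional to the signed maximal minors of these rows. These
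minors are non-zero integers of absolute value at most $\Delta$, which proves (1).

For (2), write each extra row as a sum of at most $a$ unit vectors and expand a
subdeterminant by multilinearity. Appending unit rows preserves total
unimodularity. We obtain at most $a^r$ terms, each equal to $0$ or $\pm1$, and (1)
applies.
\end{proof}

\section{The Circuit Hirsch Conjecture today}\label{sec:today}

The Hirsch Conjecture asserted that the graph of a $d$-dimensional polytope with
$n$ facets has diameter at most $n-d$. For an irredundant description in standard
form, $n-d$ is the rank $m$. Borgwardt, Finhold, and Hemmecke~\cite{BFH} proposed
the same bound for circuit walks.

\begin{conjecture}[Circuit Hirsch Conjecture]\label{conj:circuit}
A $d$-dimensional polyhedron with $n$ facets has circuit diameter at most $n-d$.
\end{conjecture}

No smaller bound is possible, even for totally unimodular matrices.

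\begin{example}\label{ex:cube}
Let $P=\{x\in\R^{2m} \mid x_i+x_{m+i}=1 \text{ for } i\leq m,\ x\geq0\}$. This is
an $m$-cube. Every circuit is a multiple of some $e_i-e_{m+i}$, so a circuit walk
between opposite vertices needs $m$ steps.
\end{example}

\subsection{Walks along edges}

Kim's dissertation~\cite{Kim} surveys the Hirsch Conjecture up to 2010 and bounds
the diameters of several families of transportation and network flow polytopes.
Santos~\cite{Santos} disproved the conjecture in that year. In 2026, OpenAI
announced polytopes whose diameter grows faster than every fixed power of the
number of facets (see the account in~\cite{CW}). For edge walks on general
polytopes, the quasi-polynomial bound of Kalai and Kleitman~\cite{KK} therefore
cannot be replaced by a polynomial one.

More is true for special matrices. Dyer and Frieze~\cite{DF} proved a polynomial
bound for totally unimodular polyhedra, and Dadush and H\"ahnle~\cite{DH} proved a
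bound that is nearly cubic in the dimension for this class. Borgwardt, De~Loera,
and Finhold~\cite{BDF} proved the Hirsch bound for transportation and network flow
polytopes. Their paths are not required to improve an objective function.

\subsection{Walks along circuits}

De~Loera, Kafer, and Sanit\`a~\cite{DKS} bounded the circuit diameter of a rational
polyhedron by a polynomial in the size of its description. Dadush, Koh, Natura, and
V\'egh removed the dependence on the right-hand side.

\begin{theorem}[\cite{DKNV}]\label{thm:DKNV}
In standard form, the circuit diameter is
$O(m\min\{m,n-m\}\log(m+\kappa))$. With upper bounds on the variables, the same
estimate holds after adding $O(n\log n)$.
\end{theorem}

Dadush, Kober, and Koh~\cite{DKK} related circuit diameters to the straight line
complexity of central paths. Natura then obtained a bound that is independent of
all numerical data.

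\begin{theorem}[Natura {\cite[Theorem 3.1]{Natura}}]\label{thm:Natura}
Let $P$ be in standard form with $m\geq2$. From every point of $P$ to every vertex
there is a circuit walk of length $n+O(m^2\log m)$. The circuit diameter of $P$ is
$O(m^2\log m)$.
\end{theorem}

When $n=2m$, both theorems exceed the Hirsch bound by a factor of at least $m$, and
they do so even if $\kappa=1$. The reason is the same in both proofs. The walk is
divided into about $m$ phases, each of which makes progress on one variable and
costs at least $m$ steps.

\section{Circuit diameters and circuit imbalance}\label{sec:new}

This section contains the new results. The first removes a factor of $m$ from
Theorem~\ref{thm:DKNV}.

\begin{theorem}\label{thm:main}
Let $P=\{x\in\R^n \mid Ax=b,\ x\geq0\}$, where $A$ has rank $m$ and circuit
imbalance $\kappa$. From every vertex of $P$ to every other vertex there is a
monotone circuit walk of length at most
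\[
4m\ln(m\kappa)+5m .
\]
\end{theorem}

By Example~\ref{ex:cube}, this is best possible up to the logarithmic factor. When
the variables have two bounds, the logarithm appears only in a term that does not
involve $n$.

\begin{theorem}\label{thm:bounds}
Let $P$ be as in~\eqref{eq:P}. From every point of $P$ to every vertex there is a
monotone circuit walk of length at most
\[
n+8m\ln(2m\kappa)+3m .
\]
\end{theorem}

If all $2n$ bounds define facets and $\dim P=n-m$, the Hirsch bound is $n+m$. So
Theorem~\ref{thm:bounds} matches it up to a factor $1+o(1)$ whenever
$m\ln(2m\kappa)=o(n)$. For a small number of equations, we can drop $\kappa$.

\begin{theorem}\label{thm:box}
Let $P$ be as in~\eqref{eq:P}, with all bounds finite and $A$ an arbitrary real
matrix of rank $m$. The circuit diameter of $P$ is at most $n+O(m^4\log(m+1))$.
\end{theorem}

\begin{remark}
These results have limits. They do not decide Conjecture~\ref{conj:circuit} with
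its exact constant, and they say nothing about walks along edges.
Theorem~\ref{thm:main} improves on Theorem~\ref{thm:Natura} when
$\log\kappa=o(m\log m)$, but not for arbitrary real matrices.
\end{remark}

As in~\cite{DKNV}, each of our steps follows a circuit that conforms to the
direction of the target, and we measure progress by the $\ell_1$-norm of the
non-basic variables. The circuit is selected by a ratio test in the spirit of
Wallacher~\cite{Wallacher}. The new ingredient is the following rule. If the walk
runs into a constraint that passes very close to the target, it keeps that
constraint tight until it has itself come comparably close. We show that this
forfeits at most half of the available progress. Under this rule, a constraint can
slow the walk only during $O(\log(2m\kappa))$ halvings of the remaining distance,
and the cost of a halving is proportional to the number of constraints that can
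slow it. Charging each variable for logarithmically many scales is an idea familiar
from Orlin's algorithm for minimum cost flow~\cite{Orlin}.

We describe one step of the walk in Section~\ref{sec:step} and count the steps in
Section~\ref{sec:count}. Section~\ref{sec:transport} treats transportation
polytopes, and Section~\ref{sec:box} treats network flows and proves
Theorem~\ref{thm:box}.

\subsection{One step of the walk}\label{sec:step}

Fix a vertex $y$ of the polyhedron~\eqref{eq:P}. Put
\[
B=\{i \mid \ell_i<y_i<u_i\},\qquad N=\{1,\ldots,n\}\setminus B .
\]
The columns indexed by $B$ are independent, so $|B|\leq m$. For $x\in P$ and for a
circuit $g$, define the \emph{potential} and the \emph{gain} by
\[
\varphi(x)=\sum_{j\in N}|x_j-y_j|,\qquad \gamma(g)=\sum_{j\in N}|g_j| .
\]

A \emph{wall} $w$ is a finite bound $\beta\in\{\ell_i,u_i\}$ of a variable
$i\in B$, and we write $i=i(w)$. Its \emph{slack} at $x$ is $s_w(x)=|x_i-\beta|$.
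The wall is \emph{tight} at $x$ if $s_w(x)=0$. Its \emph{margin} is
$\sigma_w=s_w(y)>0$. Let $k$ be the number of walls. Then $k\leq 2|B|$, and
$k=|B|$ in standard form. A circuit $g$ \emph{approaches} $w$ if $w$ is a lower
bound and $g_{i(w)}<0$, or if $w$ is an upper bound and $g_{i(w)}>0$.

\begin{lemma}\label{lem:proximity}
Every circuit $g$ has $\gamma(g)>0$. If $i\in B$ and $g_i\neq0$, then
\begin{equation}\label{eq:gain}
\frac{|g_i|}{\kappa}\leq\gamma(g)\leq m\kappa\,|g_i| .
\end{equation}
If $x\in P$ and $\G$ is a conformal decomposition of $y-x$, then
$\sum_{g\in\G}\gamma(g)=\varphi(x)$. Consequently,
\begin{equation}\label{eq:proximity}
|x_i-y_i|\leq\kappa\,\varphi(x)\qquad\text{for all } x\in P \text{ and } i\in B,
\end{equation}
and $\varphi(x)=0$ only for $x=y$.
\end{lemma}

\begin{proof}
The columns in $B$ are independent, so $g$ has a non-zero entry in $N$. If
$g_i\neq0$ for some $i\in B$, then $g$ has at most $m$ non-zero entries in $N$.
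Each of them lies between $|g_i|/\kappa$ and $\kappa|g_i|$ in absolute value. This
gives~\eqref{eq:gain}. The remaining claims follow by summing over $\G$ and
using~\eqref{eq:nocancel}.
\end{proof}

\begin{lemma}\label{lem:step}
Let $x\in P$ with $x\neq y$, let $\G$ be a conformal decomposition of $y-x$, and
let $g\in\G$. There is a largest $\alpha$ with $x'=x+\alpha g\in P$, and
$\alpha\geq1$. Moreover:
\begin{enumerate}
\item $\varphi(x')=\varphi(x)-\alpha\gamma(g)<\varphi(x)$.
\item If $x_j=y_j$, then $x'_j=y_j$.
\item Either $x'_j=y_j\neq x_j$ for some $j\in N$, or some wall approached by $g$
is tight at $x'$.
\item If $y$ is the unique minimizer of a linear function $c$ on $P$, then
$c(x')<c(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:nocancel}, the points $x+g$ and $y-g$ lie coordinatewise between $x$
and $y$. So both belong to $P$. If $j\in N$ and $g_j\neq0$, then $g$ moves the
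$j$th coordinate toward $y_j$. The value $y_j$ is one of the bounds of this
coordinate and cannot be passed. Such a $j$ exists by Lemma~\ref{lem:proximity}.
Hence the largest $\alpha$ exists, it is at least $1$, and (1) holds.

Claim (2) holds because $g$ conforms to $y-x$. By maximality, some coordinate moved
by $g$ reaches the bound toward which it is moving. According as this coordinate
lies in $N$ or in $B$, we get one of the two alternatives in (3). Finally,
$y-g\in P$ and $y-g\neq y$, so $c(y-g)>c(y)$. Thus $c(g)<0$, which gives (4).
\end{proof}

In the second alternative of (3), we say that the wall \emph{stops} the step. In
Example~\ref{ex:overshoot}, the lower bound on the first coordinate is such a wall.

We now compare the margins with the current potential.

\begin{definition}
Let $x\in P$ with $x\neq y$. At the point $x$, a wall $w$ is
\[
\begin{array}{ll}
\text{\emph{small}}  & \text{if } \sigma_w\leq \varphi(x)/(2km\kappa),\\[2pt]
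\text{\emph{large}}  & \text{if } \sigma_w>\kappa\,\varphi(x),\\[2pt]
\text{\emph{medium}} & \text{otherwise.}
\end{array}
\]
A wall is \emph{frozen} at $x$ if it is both small and tight there. We write $r(x)$
for the number of medium walls.
\end{definition}

As the potential decreases, a wall can pass from small to medium to large, but
never in the other direction.

\begin{lemma}\label{lem:choice}
Let $x\in P$ with $x\neq y$, and let $\G$ be a conformal decomposition of $y-x$.
There is a $g\in\G$ such that the maximal step from $x$ along $g$, ending at $x'$,
has the following properties.
\begin{enumerate}
\item We have $g_{i(w)}=0$ for every wall $w$ that is frozen at $x$.
\item No wall that is large at $x$ stops the step.
\item If a wall that is medium at $x$ stops the step, then
\[
\varphi(x')\leq\Bigl(1-\frac{1}{2r(x)}\Bigr)\varphi(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi=\varphi(x)$ and $r=r(x)$. Call $g\in\G$ \emph{admissible} if it
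satisfies (1).

We first show that the admissible circuits carry at least half of the gain. Let $w$
be frozen and put $i=i(w)$. Since $w$ is tight, $|y_i-x_i|=\sigma_w$.
By~\eqref{eq:gain} and~\eqref{eq:nocancel},
\[
\sum_{g\in\G,\ g_i\neq0}\gamma(g)
\;\leq\; m\kappa\sum_{g\in\G}|g_i|
\;=\; m\kappa\,\sigma_w
\;\leq\; \frac{\varphi}{2k}.
\]
There are at most $k$ frozen walls, and the gains of all circuits in $\G$ add up to
$\varphi$. Therefore
\begin{equation}\label{eq:half}
\sum_{g\text{ admissible}}\gamma(g)\geq\frac{\varphi}{2}.
\end{equation}

Next, suppose that some circuit of $\G$ approaches a wall $w$, and put $i=i(w)$.
Then $y_i$ lies strictly between $x_i$ and the wall, so
\begin{equation}\label{eq:approach}
\sum_{g\in\G}|g_i|=s_w(x)-\sigma_w<s_w(x).
\end{equation}
In particular, $s_w(x)>0$. Define the \emph{load} of $g\in\G$ by
\[
\lambda(g)=\sum_{\substack{w\text{ medium at }x\\ g\text{ approaches }w}}
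\frac{|g_{i(w)}|}{s_w(x)} .
\]
By~\eqref{eq:approach}, each medium wall contributes at most $1$ to the sum of all
loads. Hence $\sum_{g\in\G}\lambda(g)\leq r$. Together with~\eqref{eq:half}, this
gives
\[
\sum_{g\text{ admissible}}\bigl(2r\,\gamma(g)-\varphi\,\lambda(g)\bigr)\geq0 .
\]
The sum is not empty, again by~\eqref{eq:half}. We may therefore choose an
admissible $g$ with
\begin{equation}\label{eq:ratio}
2r\,\gamma(g)\geq\varphi\,\lambda(g).
\end{equation}
This $g$ satisfies (1). Let $x'=x+\alpha g$ be the end of the maximal step.

If $w$ is large at $x$ and $i=i(w)$, then~\eqref{eq:proximity} gives
\[
|x'_i-y_i|\leq\kappa\,\varphi(x')<\kappa\,\varphi<\sigma_w .
\]
So $w$ is not tight at $x'$, which proves (2).

If a medium wall $w$ stops the step, then $r\geq1$, $\lambda(g)>0$, and
\[
\alpha=\frac{s_w(x)}{|g_{i(w)}|}\geq\frac{1}{\lambda(g)} .
\]
By~\eqref{eq:ratio}, the potential drops by
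$\alpha\gamma(g)\geq\gamma(g)/\lambda(g)\geq\varphi/(2r)$. This proves (3).
\end{proof}

\subsection{Counting the steps}\label{sec:count}

Theorems~\ref{thm:main} and~\ref{thm:bounds} are both cases of the following
statement.

\begin{proposition}\label{prop:count}
Let $x^0\in P$, and let $\nu$ be the number of $j\in N$ with $x^0_j\neq y_j$. There
is a monotone circuit walk from $x^0$ to $y$ of length at most
\[
\nu+2k+2k\ln(2km\kappa^2).
\]
For $k=0$, this expression is to be read as $\nu$.
\end{proposition}

\begin{proof}
As long as $x^t\neq y$, take any conformal decomposition of $y-x^t$ and let
$x^{t+1}$ be the point given by Lemma~\ref{lem:choice}. By Lemma~\ref{lem:step},
this is a circuit walk along which $\varphi$ strictly decreases, and so does every
linear function uniquely minimized at $y$. We bound the length of an arbitrary
finite initial part of the walk. This also shows that the walk ends, and it can
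only end at $y$.

By Lemma~\ref{lem:step}(3) and Lemma~\ref{lem:choice}(2), each step $t$ is of at
least one of the following three kinds.

\smallskip\noindent
\textbf{(a) A coordinate $j\in N$ reaches the value $y_j$.} By
Lemma~\ref{lem:step}(2), it keeps this value from then on. There are at most $\nu$
such steps.

\smallskip\noindent
\textbf{(b) A wall that is small at $x^t$ stops the step.} We claim that each wall
does this at most once. Suppose that $w$ does it at steps $t<t'$. Since $\varphi$
decreases and $w$ is small at $x^{t'}$, it is small at all earlier points. It is
tight at $x^{t+1}$, so it is frozen there. By Lemma~\ref{lem:choice}(1) and
induction, it stays frozen up to $x^{t'}$. But then the circuit used in step $t'$
vanishes at $i(w)$ and does not approach $w$, a contradiction. So there are at most
$k$ such steps.

\smallskip\noindent
\textbf{(c) A wall that is medium at $x^t$ stops the step.} Put $r_t=r(x^t)\geq1$.
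Charge $1/r_t$ to each of the $r_t$ walls that are medium at $x^t$. The total
charge equals the number of steps of this kind.

Fix a wall $w$, and let $t_1<\cdots<t_a$ be the steps that charge it. The wall is
medium at each of these steps, so
\[
\varphi(x^{t_1})<2km\kappa\,\sigma_w
\qquad\text{and}\qquad
\varphi(x^{t_a})\geq\sigma_w/\kappa .
\]
On the other hand, Lemma~\ref{lem:choice}(3) and the monotonicity of $\varphi$ give
\[
\varphi(x^{t_a})
\leq\varphi(x^{t_1})\prod_{h=1}^{a-1}\Bigl(1-\frac{1}{2r_{t_h}}\Bigr)
\leq\varphi(x^{t_1})\exp\Bigl(-\frac12\sum_{h=1}^{a-1}\frac{1}{r_{t_h}}\Bigr).
\]
Comparing these inequalities yields
$\sum_{h<a}1/r_{t_h}\leq2\ln(2km\kappa^2)$. The last charge is at most $1$. Summing
over the $k$ walls, there are at most $k+2k\ln(2km\kappa^2)$ steps of kind (c).

\smallskip
Adding the three counts proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
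In standard form, $k\leq m$. If $x^0$ is a vertex, then
$\nu\leq|\supp(x^0)|\leq m$. The bound of Proposition~\ref{prop:count} is
increasing in $k$, so it is at most
\[
3m+2m\ln(2m^2\kappa^2)=4m\ln(m\kappa)+(3+2\ln2)\,m\leq4m\ln(m\kappa)+5m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
We have $\nu\leq n-|B|$ and $k\leq2|B|\leq2m$. Thus $\nu+2k\leq n+3m$, and the
remaining term is at most $4m\ln(4m^2\kappa^2)=8m\ln(2m\kappa)$.
\end{proof}

\begin{remark}
Rescaling the variables by positive numbers carries circuit walks to circuit walks.
So in both theorems $\kappa$ may be replaced by $\kappa(AD)$, for any positive
diagonal matrix $D$.
\end{remark}

The Hirsch Conjecture is usually stated for systems of inequalities. If $M$ has
full column rank, the circuits of $\{z \mid Mz\leq h\}$ are the vectors $g\neq0$
for which $Mg$ has minimal support.

\begin{corollary}\label{cor:ineq}
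Let $M$ be an $n\times d$ integer matrix of rank $d<n$ whose $d\times d$
subdeterminants have absolute value at most $\Delta$. For every real vector $h$,
any two vertices of $\{z\in\R^d \mid Mz\leq h\}$ are joined, in either direction,
by a monotone circuit walk of length at most
\[
(n-d)\bigl(4\ln((n-d)\Delta)+5\bigr).
\]
For totally unimodular $M$, this is $(n-d)(4\ln(n-d)+5)$.
\end{corollary}

\begin{proof}
Choose $A$ of rank $n-d$ whose kernel is the column space of $M$. The map
$z\mapsto h-Mz$ identifies the polyhedron with $\{x \mid Ax=Ah,\ x\geq0\}$, and it
identifies their circuit walks. If $Mg$ has minimal support, then the rows of $M$
that annihilate $g$ have rank $d-1$. Fix $d-1$ independent rows among them. The
entries of $Mg$ are proportional to the determinants obtained by appending each row
of $M$ to these rows. Hence $\kappa(A)\leq\Delta$, and Theorem~\ref{thm:main}
applies.
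\end{proof}

\begin{openproblem}
Can the factor $\ln m$ be removed from Theorem~\ref{thm:main} when $A$ is totally
unimodular?
\end{openproblem}

\begin{openproblem}
Is the circuit diameter at most $m\,(\log m)^{O(1)}$, or at least $o(m^2)$, for
every real matrix of rank $m$?
\end{openproblem}

\subsection{Transportation polytopes}\label{sec:transport}

A \emph{classical} transportation polytope consists of the non-negative
$p\times q$ tables with given row and column sums. A $3$-way transportation
polytope consists of non-negative $p\times q\times s$ tables. It is \emph{axial} if
the sums over all two-dimensional slices are prescribed, and \emph{planar} if the
sums over all lines parallel to the axes are prescribed. We refer to~\cite{Kim} for
background, and to~\cite{BDFM} for earlier work on circuit walks in the classical
case.

\begin{corollary}\label{cor:transport}
For arbitrary real margins, there is a monotone circuit walk from every vertex to
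every other vertex of length at most $m(4\ln m+4L+5)$, where $m$ and $L$ are as
follows.
\[
\begin{array}{lll}
\text{Type} & m & L\\ \hline
\text{classical, } p\times q & p+q-1 & 0\\
\text{axial, } p\times q\times s & p+q+s-2 & p\ln(qs)\\
\text{planar, } p\times q\times s & pq+ps+qs-p-q-s+1 & pq\ln s
\end{array}
\]
\end{corollary}

\begin{proof}
In each case $m$ is the rank of the constraint matrix. By Theorem~\ref{thm:main},
it suffices to show that $\ln\kappa\leq L$. We use Lemma~\ref{lem:kappa} and the
total unimodularity of incidence matrices of bipartite multigraphs.

The classical matrix is such an incidence matrix. In the axial case, the equations
for the second and third indices form one. The other $p$ equations have $qs$ ones
each. In the planar case, the row and column sums inside the $s$ layers of size
$p\times q$ form one. The other $pq$ equations have $s$ ones each.
\end{proof}

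In the classical case, a circuit step shifts as much as possible around a cycle of
cells in the table. So if a $p\times q$ transportation problem has a unique optimal
plan, then $O((p+q)\log(p+q))$ such shifts, each lowering the cost, lead to it from
any basic feasible plan. For planar polytopes with $p$ and $q$ fixed, the bound is
$O(s\log s)$.

\subsection{Network flow polytopes and slices of boxes}\label{sec:box}

The node-arc incidence matrix of a directed graph is totally unimodular, and its
rank is less than the number of nodes. Theorem~\ref{thm:bounds} therefore gives the
following.

\begin{corollary}\label{cor:network}
Consider a minimum cost flow problem with $v$ nodes, $e$ arcs, arbitrary real data,
and a unique optimal flow. From every feasible flow, the optimum can be reached by
at most $e+8v\ln(2v)+3v$ maximal cancellations of negative cycles.
\end{corollary}

Kim~\cite{Kim} asks whether the Hirsch bound holds for a cube cut by two
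hyperplanes. Theorem~\ref{thm:box} concerns the circuit version of this question,
for any fixed number of hyperplanes and up to an additive constant.

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Fix the target vertex $y$ and keep the notation of Section~\ref{sec:step}. For the
current point $x$, let $J=\{j\in N \mid x_j\neq y_j\}$. Suppose first that
$|J|>m(m+1)$. Take a conformal decomposition $\G$ of $y-x$, and for $g\in\G$ put
\[
\mu(g)=\max_{j\in J}\frac{|g_j|}{|x_j-y_j|},
\qquad
\Lambda(g)=\sum_{w \text{ approached by } g}\frac{|g_{i(w)}|}{s_w(x)} .
\]
A circuit has at most $m+1$ non-zero entries, so~\eqref{eq:nocancel} gives
\[
\sum_{g\in\G}\mu(g)\geq\frac{|J|}{m+1}>m .
\]
For each $i\in B$, the circuits of $\G$ approach at most one of the two walls of
$i$. Hence~\eqref{eq:approach} gives $\sum_{g\in\G}\Lambda(g)\leq|B|\leq m$.

It follows that some $g\in\G$ has $\mu(g)>\Lambda(g)$. As we move from $x$ along
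$g$, a coordinate in $J$ first reaches its target value at $\alpha=1/\mu(g)$. At
that point every wall approached by $g$ still has slack at least
$s_w(x)\bigl(1-\Lambda(g)/\mu(g)\bigr)>0$. So this is the maximal step, and it
makes $J$ smaller. After at most $n$ such steps we have $|J|\leq m(m+1)$.

Now $x$ and $y$ both lie in the face of $P$ on which all variables outside
$I=B\cup J$ are fixed at their values in $y$, and $|I|\leq m(m+2)$. Write this face
in standard form, using the $2|I|$ variables $x_i-\ell_i$ and $u_i-x_i$ for
$i\in I$. The new matrix has rank at most $m+|I|=O(m^2)$. Its circuits are the
vectors $(g,-g)$, where $g$ is a circuit of $A$ supported in $I$. So circuit walks
in this description are circuit walks in $P$. If the new rank is at most $1$, then
$|I|\leq1$ and at most one step remains. Otherwise, Theorem~\ref{thm:Natura}
completes the walk to $y$ in $O(m^4\log(m+1))$ further steps.
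\end{proof}

Corollary~\ref{cor:ineq} leaves the corresponding question for edges untouched.

\begin{openproblem}
Does the graph of every totally unimodular $d$-dimensional polyhedron with $n$
facets have diameter at most $(n-d)(\log n)^{O(1)}$?
\end{openproblem}

\end{document}
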